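# Self-Sustained Oscillations in the Kinetic Theory of Driven Granular Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary mixture of inelastic hard disks, heated by white noise in two connected compartments, is studied through its Boltzmann equation, with no closure of the velocity distribution. For weak inelasticity and slow exchange we prove that the dynamics is attracted to a two-dimensional invariant surface, on which it is close to an explicit flux model. It follows that the Boltzmann equation has time-periodic solutions in which the grains shuttle between the compartments. We determine exactly, for every composition, the critical mass ratio above which such solutions branch off the symmetric state. In an explicit parameter range, which includes mass ratios from 3 upwards, nearby solutions converge to oscillations of finite amplitude. The oscillations persist as the temperature ratio of the two species tends to one.

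## I. Introduction

A shaken granular gas in a divided box can gather on one side, because a crowded compartment is colder and loses fewer grains [2]. Mixtures behave in more varied ways [3]. Costantini, Paolotti, Cattuto and Marini Bettolo Marconi [1] wrote a Boltzmann equation for two species in two compartments, extending Ref. [4], and closed it with Gaussian distributions. Integrating the resulting equations numerically, they found that the populations oscillate when the mass ratio exceeds about 3. They linked the effect to the failure of energy equipartition. Lambiotte, Salazar and Brenig [5] independently found a similar "granular clock" for disks of unequal sizes.

The clock has since been observed in experiments [6,7], and its theory has been developed through flux models. Hou et al. [7] used two composition-dependent temperatures. Degenerate oscillations and a gluing bifurcation were identified in Ref. [8]. Evesque [9] pointed out that a Hopf bifurcation requires the two species to affect each other's escape with opposite signs. Kono, Ebata and Inagaki [10] recently measured these signs. In all these works the flux law is postulated, fitted or obtained from a closure, and the oscillation is inferred from linear stability or numerical integration.

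The rigorous theory of the heated inelastic Boltzmann equation concerns steady states: their existence [11], and their uniqueness and stability for weak inelasticity [12]. To our knowledge, no granular Boltzmann equation has been proved to oscillate.

Here we give such a proof for the kinetic equation of Ref. [1]. It requires neither the Gaussian closure nor numerical integration, and it replaces the observed threshold by an exact formula in the limit considered.

Section II defines the model. Section III reduces it to a planar system. Section IV establishes the oscillatory and stationary regimes. Section V compares them with earlier findings, and Section VI concludes.

## II. The model

Two compartments $a=L,R$, each of area $\mathcal A$, contain disks of diameter $\sigma$ and masses $m_1$ and $m_2=\rho m_1$, with $\rho\ge1$. We retain the kinetic assumptions of Ref. [1]:

1. each compartment is homogeneous, and collisions obey the Boltzmann equation with restitution coefficient $r$;
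2. each velocity component receives white noise of strength $\eta^2$;
3. a disk faster than $u_s$ changes compartment at rate $1/\tau_s$.

The small parameters are
$$
\varepsilon=1-r^2,\qquad \delta=\frac{u_s^2}{2\eta^2\tau_s}.
$$
We measure mass in units of $m_1$, velocity in units of $v_0=u_s/\sqrt2$, time in units of $t_0=\varepsilon v_0^2/\eta^2$, and particle number in units of $\mathcal A/(\sqrt\pi\sigma v_0t_0)$. With $\bar a$ denoting the other compartment, the equation for species $\mu=1,2$ is
$$
\partial_tf_{a\mu}=Q_\mu(f_a,f_a)+\frac\varepsilon2\Delta_vf_{a\mu}+\varepsilon\delta\,\mathbf 1_{|v|>\sqrt2}\,(f_{\bar a\mu}-f_{a\mu}). \tag{1}
$$
The collision term is defined by
$$
\int\phi\,Q_\mu(f,g)\,dv=\frac1{\sqrt\pi}\sum_\nu\iiint (V_e)_+f_\mu(v)g_\nu(v_*)\,[\phi(v')-\phi(v)]\,de\,dv_*\,dv .
$$
Here $e$ is a unit vector, $V_e=(v-v_*)\cdot e$, and
$$
v'=v-\frac{(1+r)m_\nu}{m_\mu+m_\nu}V_e\,e,\qquad v_*'=v_*+\frac{(1+r)m_\mu}{m_\mu+m_\nu}V_e\,e .
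$$
Collisions, heating and exchange act on the time scales $1$, $1/\varepsilon$ and $1/(\varepsilon\delta)$. We assume no relation between $\varepsilon$ and $\delta$.

We consider distributions that are even in $v$. This property is preserved, and it sets to zero the momentum, which the noise does not damp. Let $X$ and $X_+$ be the spaces of even states with finite norms
$$
\|f\|=\sum_{a,\mu}\int|f_{a\mu}|\,w_\mu\,dv,\qquad \|f\|_+=\|(1+|v|)f\|,\qquad w_\mu=1+(m_\mu v^2/2)^2 .
$$
A solution means a mild solution that is continuous in $X$ and locally integrable in time in $X_+$. Collisions do not increase the energy, so $w_\mu(v')\le2w_\mu(v)w_\nu(v_*)$. Hence the gain part $Q^+$ and the loss part of $Q$ each satisfy
$$
\|Q(f,g)\|\le C(\|f\|\,\|g\|_++\|f\|_+\|g\|). \tag{2}
$$

Let $\Pi f$ list the four populations $n_{a\mu}$ and the two energies $E_a=(n_{a1}+n_{a2})T_a$, and let $X_0=\ker\Pi$. The totals $N_\mu=n_{L\mu}+n_{R\mu}$ are conserved. The balance equations are
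$$
\dot n_{a\mu}=\varepsilon\delta\int_{|v|>\sqrt2}(f_{\bar a\mu}-f_{a\mu})\,dv,\qquad
\dot E_a=\varepsilon\,[W(n_a)-\Gamma(f_a)]+\varepsilon\delta\,J_a(f). \tag{3}
$$
Here $W(n_a)=n_{a1}+\rho n_{a2}$ is the injected power, and $J_a$ is a bounded linear functional on $X$. With $m_{\mu\nu}$ the reduced mass, the dissipation is
$$
\Gamma(f_a)=\frac1{4\sqrt\pi}\sum_{\mu,\nu}m_{\mu\nu}\iiint(V_e)_+^3f_{a\mu}(v)f_{a\nu}(v_*)\,de\,dv_*\,dv ,
$$
a bounded quadratic form on $X$.

For Maxwellians of common temperature $T$, the variable $V_e$ is Gaussian with variance $T/m_{\mu\nu}$. This gives $\Gamma=D(n_a)T^{3/2}$, where
$$
D(n_a)=n_{a1}^2+2p\,n_{a1}n_{a2}+q\,n_{a2}^2,\qquad p=\sqrt{\frac{1+1/\rho}{2}},\qquad q=\frac1{\sqrt\rho}.
$$
Heating balances dissipation at the inverse temperature
$$
\beta(n_a)=[D(n_a)/W(n_a)]^{2/3}.
$$
Let $M[n]$ be the Maxwellian state with populations $n=(n_L,n_R)$ and temperatures $1/\beta(n_a)$. Inserting it in Eq. (3) suggests the flux model
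$$
\dot n_L=\varepsilon\delta\,\mathcal V(n_L),\qquad \mathcal V(n_L)=F(N-n_L)-F(n_L),\qquad F_\mu(n_a)=n_{a\mu}e^{-m_\mu\beta(n_a)}. \tag{4}
$$
We now justify this model for all times.

## III. Reduction of the kinetic equation

We use the coordinates $z=(n,\theta)$ and $h$, defined by
$$
\theta_a=T_a-1/\beta(n_a),\qquad f=M_z+h,\qquad h\in X_0 ,
$$
where $M_z$ is the Maxwellian state with the same populations and energies as $f$. The parameter $z$ ranges over a compact set on which all populations and temperatures are positive. Constants $C,c>0$ do not depend on $\varepsilon$ or $\delta$.

### A. Relaxation of the velocity distribution

Consider the linearized operator
$$
\mathcal L_{z,\varepsilon}h=Q(M_z,h)+Q(h,M_z)+\tfrac\varepsilon2\Delta h .
$$
We split it into a dissipative part and a compact part, following Ref. [13]. For elastic mixtures in three dimensions, see Ref. [14].

**Lemma 1.** *For small $\varepsilon$, $\mathcal L_{z,\varepsilon}$ generates a semigroup $U(t)$ on $X$. There is a time $t_*$, independent of $z$ and $\varepsilon$, such that*
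$$
\|U(t_*)h\|\le\tfrac14\|h\|\qquad(h\in X_0).
$$
*Moreover, solutions of $\partial_tu=\mathcal L_{z,\varepsilon}u+\Xi$ satisfy*
$$
[\![u]\!]:=\sup_{t\le t_*}\|u\|+\int_0^{t_*}\|u\|_+\,dt\le C\Big(\|u(0)\|+\int_0^{t_*}\|\Xi\|\,dt\Big). \tag{5}
$$

*Proof.* Write $\mathcal L_{z,\varepsilon}=\frac\varepsilon2\Delta-\omega+K$, where the collision frequency $\omega_\mu(v)$ is comparable to $1+|v|$. In each compartment $Kh=\sum_\mu\int k_{\mu,v}h_\mu(v)\,dv$, with
$$
\langle k_{\mu,v},\phi\rangle=\frac1{\sqrt\pi}\sum_\nu\iint(V_e)_+M_\nu(v_*)\,[\phi_\mu(v')+\phi_\nu(v_*')-\phi_\nu(v_*)]\,de\,dv_* . \tag{6}
$$

*Step 1: large velocities.* As $|v|\to\infty$, the partner in Eq. (6) may be taken at rest, by dominated convergence. Let $\xi,\xi_*$ be the fractions of the incoming energy carried by the two outgoing disks. Then $\xi+\xi_*\le1$, so $\xi^2+\xi_*^2\le1-2\xi\xi_*$. Also $\xi\xi_*>0$ for almost every $e$.

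The last term in Eq. (6) is only $O(|v|)$. Hence there are $\lambda_0<1$ and $v_1$ such that, for $|v|>v_1$, the weighted norms of the three terms add up to at most $\lambda_0\omega_\mu(v)w_\mu(v)$. These constants are uniform in $z$ and in $\varepsilon\le1/2$. Put $K_>=K\mathbf 1_{|v|>v_1}$ and $K_<=K-K_>$. Then
$$
\|K_>h\|\le\lambda_0\|\omega h\|.
$$

*Step 2: bounded velocities.* For fixed $v$, the map $(v_*,e)\mapsto v'$ has rank two wherever $V_e\neq0$. The map $(v_*,e)\mapsto v_*'$ has rank two wherever $(v-v_*)\cdot e^\perp\neq0$.

The image of an integrable density under a smooth map of almost everywhere full rank is an integrable density. It depends continuously in $L^1$ on the density and on the parameters of the map. For a continuous density supported in a small chart, this follows by completing the map to a diffeomorphism and changing variables. Sums of such densities are dense, and taking images contracts $L^1$, so it holds in general.

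Apply this fact with the weight included in the density. It shows that $k_{\mu,v}$ is continuous in $(z,\varepsilon,v)$ in the weighted norm. Therefore all the operators $K_<$ map the unit ball of $X$ into one compact set $\mathcal C$.

*Step 3: the semigroup.* The operator $G=\frac\varepsilon2\Delta-\omega$ generates a positive Feynman–Kac semigroup. Since $|\Delta w|\le C\omega w$, solutions of $\partial_tu=Gu+\Xi$ obey
$$
\|u(t)\|+(1-C\varepsilon)\int_0^t\|\omega u\|\,dt'\le\|u(0)\|+\int_0^t\|\Xi\|\,dt'. \tag{7}
$$
For nonnegative data this follows by integrating against $w$. General data are dominated by their absolute values.

By Step 1, Eq. (7) and the Miyadera perturbation theorem [15, Sec. III.3], $G+K_>$ generates a semigroup $S(t)$ on the domain of $G$. Equation (7) also gives $\|S(t)\|\le e^{-ct}$. Adding the bounded operator $K_<$ gives $U(t)$, with
$$
U(t)=S(t)+\int_0^tU(t-t')K_<S(t')\,dt'. \tag{8}
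$$
Estimate (5), for any fixed $t_*$, follows from Eq. (7) and Gronwall's inequality.

*Step 4: elastic collisions.* Let $\varepsilon=0$. Let $P_z$ be the projection along $X_0$ onto the span of the derivatives $\partial_zM_z$. The conservation laws give $\mathcal L_{z,0}P_z=P_z\mathcal L_{z,0}=0$.

The integral in Eq. (8) is a compact operator, so $U$ is quasi-compact. It therefore decays exponentially on $X_0$, unless the generator restricted to $X_0$ has an isolated eigenvalue $\lambda$ of finite multiplicity with $\operatorname{Re}\lambda\ge0$ [15, Sec. V.3].

In that case, take an adjoint eigenvector and extend it by zero on the range of $P_z$. It is an even function $\phi$ with $|\phi|\le Cw$. Testing it on $M_z\bar\phi\in X_+$ and using the symmetries of elastic collisions gives
$$
\lambda\sum\int M|\phi|^2=-\frac1{4\sqrt\pi}\sum\iiint(V_e)_+MM_*\,|\phi'+\phi_*'-\phi-\phi_*|^2 .
$$
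So $\phi$ is a collision invariant. Even collision invariants are combinations of particle numbers and energies [16], and these vanish on $X_0$. This is a contradiction. Thus, for each $z_0$,
$$
\|U_{z_0,0}(t)(1-P_{z_0})\|\le C_0e^{-c_0t},
$$
and we may take $c_0<c$.

*Step 5: small inelasticity.* The domain of $\mathcal L_{z_0,0}$ is $X_+$, so smooth compactly supported even states form a core. On this core, $\mathcal L_{z,\varepsilon}\to\mathcal L_{z_0,0}$ as $(z,\varepsilon)\to(z_0,0)$, by Step 2. The Trotter–Kato theorem [15, Sec. III.4] gives strong convergence of the semigroups, uniformly on bounded time intervals. The convergence is therefore uniform on $\mathcal C$.

We may thus replace $U$ by $U_{z_0,0}$ inside the integral in Eq. (8), with an error $o(1)$ in operator norm. This bounds $(1-P_{z_0})U(t)$. For $h\in X_0$, the linearized balance equations give $\Pi U(t)h=O(\varepsilon\|h\|)$, which bounds $P_{z_0}U(t)h$. Altogether,
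$$
\limsup_{(z,\varepsilon)\to(z_0,0)}\big\|U_{z,\varepsilon}(t)|_{X_0}\big\|\le C(1+C_0t)e^{-c_0t}. \tag{9}
$$

First use Eq. (9) with $\varepsilon=0$, when $X_0$ is invariant. A finite covering shows that $C_0$ and $c_0$ can be chosen independently of $z_0$. Then choose $t_*$ so that the right side of Eq. (9) is below $1/4$, and use a finite covering again. ∎

### B. Evolution over the time $t_*$

Fix a cube $\mathcal K\subset(0,\infty)^4$ of populations. Multiply the exchange term in Eq. (1) by a smooth cutoff $\chi(n)\in[0,1]$, symmetric under $L\leftrightarrow R$ and vanishing near $\partial\mathcal K$. The cutoff will be removed in Sec. III C.

For $y=(\theta,h)$ put $\|y\|=\max(|\theta|,\kappa\|h\|)$, where $\kappa\ge1$ is chosen below. Let $\mathcal D_b=\{n\in\mathcal K,\ \|y\|\le b\}$. Let $\Phi:(n,y)\mapsto(n',y')$ be the evolution over the time $t_*$.

**Lemma 2.** *There are constants $\kappa,c,C_1,b_0$ with the following property. If $C_1(\varepsilon+\delta)\le b\le b_0$ and $C_1b\le\ell\le1$, then $\Phi$ maps $\mathcal D_b$ into itself. For two points at distance $d=\max(\ell|n-\tilde n|,\|y-\tilde y\|)$,*
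$$
\ell\,|(n'-\tilde n')-(n-\tilde n)|\le C_1\varepsilon\delta\,d,\qquad \|y'-\tilde y'\|\le(1-c\varepsilon)\,d. \tag{10}
$$
*At intermediate times the evolution is uniformly Lipschitz, satisfies $\|y\|\le C_1b$, and preserves nonnegativity.*

*Proof.* Let $(z_0,h_0)$ be the initial point, $M=M_{z_0}$, and $f=M+g$. Then
$$
\partial_tg=\mathcal L_{z_0,\varepsilon}g+Q(g,g)+\Xi_{z_0}+\text{exchange},\qquad \Xi_z=Q(M_z,M_z)+\tfrac\varepsilon2\Delta M_z .
$$
The strong form of the collision operator gives
$$
Q_\mu(M,M)=\frac1{\sqrt\pi}\sum_\nu\iint(V_e)_+M_\mu M_{\nu*}\Big[r^{-2}e^{-(r^{-2}-1)m_{\mu\nu}V_e^2/2T}-1\Big]de\,dv_* .
$$
Hence $\Xi_z$ and $\partial_z\Xi_z$ are $O(\varepsilon)$ in $X$.

By Eqs. (2) and (5), the contraction principle gives a unique solution, which is $C^1$ in its initial datum and satisfies
$$
[\![g]\!]\le C(\|h_0\|+\varepsilon),\qquad [\![g-Uh_0]\!]\le C(\|h_0\|^2+\varepsilon).
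$$

Now vary the initial point by $(dz_0,dh_0)$, and put $\Sigma=|dz_0|+\|dh_0\|$. Write the variation of $f$ as $\partial_zM\,dz_0+u$, so that $u(0)=dh_0$. Since $\mathcal L_{z_0,\varepsilon}\partial_zM=\partial_z\Xi_{z_0}=O(\varepsilon)$, the linearized equation and Eq. (5) give
$$
[\![u-U\,dh_0]\!]\le Cb\Sigma .
$$
By Eq. (3), $z(t)-z_0=O(\varepsilon)$ and $dz(t)-dz_0=O(\varepsilon\Sigma)$. It follows that $h=g+O(\varepsilon)$ and $dh=u+O(\varepsilon\Sigma)$.

The energy balance takes the form
$$
\dot\theta_a=-\varepsilon A_a(z)+\varepsilon A^{(1)}_a(z,h)+\varepsilon\delta A^{(2)}_a(z,h),\qquad
A_a=\frac{D(n_a)\,[(\beta^{-1}+\theta_a)^{3/2}-\beta^{-3/2}]}{n_{a1}+n_{a2}} .
$$
All three functions have bounded derivatives up to second order. Furthermore $A^{(1)}_a(z,0)=0$, $\partial A_a/\partial\theta_a$ has a positive lower bound, and $\partial_nA_a=O(|\theta|)$.

Integrating this equation and its variation, and using Lemma 1, we obtain
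$$
\begin{aligned}
\|h'\|&\le(\tfrac14+Cb)\|h\|+C\varepsilon, & |\theta'|&\le(1-4c\varepsilon)|\theta|+C\varepsilon(\|h\|+\varepsilon+\delta),\\
\|dh'\|&\le\tfrac14\|dh\|+Cb\Sigma, & |d\theta'|&\le(1-4c\varepsilon)|d\theta|+C\varepsilon(\|dh\|+b\Sigma),
\end{aligned} \tag{11}
$$
together with $|dn'-dn|\le C\varepsilon\delta\Sigma$. The constants do not depend on $\kappa$.

Choose $\kappa\ge C/c$, then $C_1$ large, and then $b_0$ small. The first line of Eq. (11) shows that $\mathcal D_b$ is invariant. We have $\Sigma\le2\max(\ell|dn|,\|dy\|)/\ell$ and $b/\ell\le1/C_1$, so the remaining estimates give the differential form of Eq. (10). Integration along segments in the convex set $\mathcal D_b$ gives Eq. (10) itself. The bounds at intermediate times are contained in the estimates above.

For nonnegativity, note that the collision frequency with $g$, plus the exchange loss rate, is at most $\iota\omega$ in absolute value, with $\iota=Cb$. Write Eq. (1) as $\partial_tf=\frac\varepsilon2\Delta f-(1+\iota)\omega f+\Xi$. The negative parts satisfy
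$$
\Xi_a^-\le Q^+(f_a^-,M_a+|g_a|)+Q^+(M_a+|g_a|,f_a^-)+2\iota\omega f_a^-+\varepsilon\delta f^-_{\bar a}.
$$
By Step 1 of Lemma 1 and Eq. (2),
$$
\|\Xi^-\|\le(\lambda_0+Cb)\|\omega f^-\|+C(1+\|g\|_+)\|f^-\| .
$$
If $f(0)\ge0$, then $f^-$ is dominated by the solution with zero datum and source $\Xi^-$. Equation (7) and Gronwall's inequality give $f^-=0$. ∎

### C. The invariant surface

Let $N$ range over a compact subset of $(0,\infty)^2$, and define
$$
\mathcal R_N(\zeta)=\{n_L:\ \zeta N_\mu\le n_{L\mu}\le(1-\zeta)N_\mu\}.
$$
Since $\beta$ is bounded for $0\le n_a\le N$, on the face $n_{L\mu}=\zeta N_\mu$ we have
$$
\mathcal V_\mu\ge(1-\zeta)N_\mu e^{-\rho\max\beta}-\zeta N_\mu .
$$
The opposite faces are symmetric. Fix any $\zeta$ small enough that $\mathcal V$ points strictly inwards on the boundary.

**Theorem 1.** *For sufficiently small $\varepsilon+\delta$ there are nonnegative states $f^*(n)$, with populations $n_L\in\mathcal R_N(\zeta)$ and $n_R=N-n_L$, having the following properties.*

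*(a) The difference $f^*(n)-M[n]$ is $O(\varepsilon+\delta)$ in the supremum and Lipschitz norms. In each compartment the two partial temperatures differ by $O(\varepsilon)$.*

*(b) For each $N$ these states form a surface that is forward invariant under Eq. (1). On it,*
$$
\dot n_L=\varepsilon\delta\,\mathcal V^{\varepsilon,\delta}(n_L).
$$
*The field $\mathcal V^{\varepsilon,\delta}$ is odd about $N/2$. It differs from $\mathcal V$ by $O(\varepsilon+\delta)$ in the supremum and Lipschitz norms, jointly in $(n_L,N)$.*

*(c) There is $b_*>0$, independent of $\varepsilon$ and $\delta$, such that the following holds. Suppose that*
$$
f(0)\ge0,\qquad n_L(0)\in\mathcal R_N(2\zeta),\qquad \|f(0)-M[n(0)]\|\le b\le b_* .
$$
*Then the solution is global and nonnegative. There is a solution $\tilde f$ on the surface with*
$$
\|f(t)-\tilde f(t)\|\le C(b+\varepsilon+\delta)e^{-c\varepsilon t}.
$$

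*Proof.* We use Hadamard's graph transform, as in the theory of slow manifolds [17]. Choose $\mathcal K$ and $\chi$ so that $\chi=1$ on all the rectangles. Put $\alpha=C_1\varepsilon\delta$. For small $\delta$,
$$
\vartheta=\frac{1-c\varepsilon}{1-\alpha}<1 .
$$

Consider graphs $y=H(n)$ in $\mathcal D_b$ with Lipschitz constant at most $\ell$. Along such a graph, $n\mapsto n'$ differs from the identity by an $\alpha$-Lipschitz map that vanishes near $\partial\mathcal K$. It is therefore a bijection of $\mathcal K$. By Eq. (10), the image of the graph is a graph with Lipschitz constant at most $\vartheta\ell$.

Take any $(n,y)\in\mathcal D_b$, and let $(\tilde n,H(\tilde n))$ be the point of the graph with $\tilde n'=n'$. Equation (10) gives $\ell|n-\tilde n|\le\alpha d$. Thus $d=\|y-H(\tilde n)\|\le\|y-H(n)\|+\alpha d$, and
$$
\|y'-\tilde y'\|\le\vartheta\,\|y-H(n)\| .
$$
So the graph transform is a contraction, and it has a unique fixed graph.

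The same inequality shows that this graph consists exactly of the points having a backward orbit in $\mathcal D_b$. By uniqueness it is the same for all admissible $b$ and $\ell$, and it is symmetric under $L\leftrightarrow R$. It is the limit of the iterates of $H=0$, so its states are nonnegative.

The smallest admissible $b$ and $\ell$ are $O(\varepsilon+\delta)$. Iterating the first inequality in Eq. (11) along a backward orbit gives $\|h\|=O(\varepsilon)$ on the graph. This proves (a).

Evolve a backward orbit on the graph for a time $t\in[0,t_*]$. The result is a backward orbit with $\|y\|=O(\varepsilon+\delta)$, which therefore lies on the graph. Hence the graph is invariant in continuous time. Inserting $f^*$ in Eq. (3) gives $\mathcal V^{\varepsilon,\delta}$ and its estimates.

In $\mathcal D_b$, wherever $\chi=1$, we have $\dot n_L=\varepsilon\delta[\mathcal V+O(b)]$. For small $b$, solutions therefore cannot leave $\mathcal R_N(\zeta)$, and the cutoff plays no role. This proves (b) and the first assertion of (c).

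For the last assertion take $\ell=1$, and enlarge $b$ to an admissible value of order $b+\varepsilon+\delta$. By Eq. (10), two distinct points with $\|y-\tilde y\|\le|n-\tilde n|$ keep this property under $\Phi$, and their populations never coincide.

For each integer $j$, choose the orbit on the graph whose populations agree with those of $f$ at step $j$. At each step up to $j$, the distance between the two orbits must then equal $\|y-\tilde y\|$. By Eq. (10), it is at most $2b(1-c\varepsilon)^i$ at step $i\le j$. The graph is compact, so a subsequence of these orbits converges as $j\to\infty$.

The limit is $\tilde f$. It has the same totals as $f$, because the totals are conserved and the distance tends to zero. For small $b$ it starts in $\mathcal R_N(\zeta)$. The Lipschitz bound of Lemma 2 covers intermediate times. ∎

In particular, every periodic solution whose datum satisfies (c) lies on the surface.

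## IV. The kinetic scenario

The control parameters are the mass ratio $\rho$, the composition $x=N_2/N_1$, and the filling, which we measure by $\beta_0=\beta(N/2)$. In physical units $\beta_0^{3/2}$ is proportional to $(1-r^2)/\eta^2$ times the number of disks. It plays the role of the parameter $R$ of Ref. [1].

We use the following consequence of Theorem 1(b). At a hyperbolic equilibrium of $\mathcal V$ there is a quadratic form that strictly increases on the difference of any two distinct nearby solutions. This property survives a perturbation with small Lipschitz norm. Hence, in a neighborhood independent of $\varepsilon$ and $\delta$, the field $\mathcal V^{\varepsilon,\delta}$ has exactly one equilibrium and no cycle. Sinks remain sinks and sources remain sources.

### A. The critical mass ratio

Write $\beta(n_a)=[n_{a1}\Lambda(n_{a2}/n_{a1})]^{2/3}$, where $\Lambda(x)=(1+2px+qx^2)/(1+\rho x)$. The relevant quantity is
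$$
s=-\frac{x\Lambda'(x)}{\Lambda(x)}
=\frac{\rho x}{1+\rho x}-\frac{2px+2qx^2}{1+2px+qx^2}
=\frac{x(\rho-2p-2qx-\rho qx^2)}{(1+\rho x)(1+2px+qx^2)}. \tag{12}
$$
At composition $x$,
$$
n_{a1}\partial_1\beta=\tfrac23\beta(1+s),\qquad n_{a2}\partial_2\beta=-\tfrac23\beta s .
$$
We always have $1+s>0$, because $W\partial_1D-D=n_{a1}^2+2\rho n_{a1}n_{a2}+(2p\rho-q)n_{a2}^2>0$. Thus light disks always cool a compartment, while heavy disks heat it exactly when $s>0$.

Put $B=2\beta_0/3$ and $\gamma=3(\rho-1)/2$. In the variables $n_{L\mu}/N_\mu$, the Jacobian of $\mathcal V$ at $N/2$ is
$$
\mathsf J=-2\begin{pmatrix}e^{-\beta_0}&0\\0&e^{-\rho\beta_0}\end{pmatrix}
\begin{pmatrix}1-B(1+s)&Bs\\-\rho B(1+s)&1+\rho Bs\end{pmatrix}.
$$
Its trace and determinant are
$$
\begin{aligned}
\operatorname{tr}\mathsf J&=2e^{-\beta_0}\big[B(1+s)-1-e^{-\gamma B}(1+\rho Bs)\big],\\
\det\mathsf J&=4e^{-(1+\rho)\beta_0}\big[1-B\,(1-(\rho-1)s)\big].
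\end{aligned} \tag{13}
$$

Suppose $s>0$. The trace changes sign exactly once, from negative to positive, at the solution $B_H=2\beta_H/3$ of
$$
\frac{B(1+s)-1}{1+\rho Bs}=e^{-\gamma B}. \tag{14}
$$
Indeed, the left side increases with $B$ and the right side does not.

If $(\rho-1)s\ge1$, the determinant is always positive. Otherwise it vanishes at $B=1/(1-(\rho-1)s)$, where the left side of Eq. (14) equals $\rho s/(1+s)$. Hence $\det\mathsf J>0$ at $B_H$ if and only if
$$
\boxed{\ \frac{\rho s}{1+s}>\exp\left[-\frac{3(\rho-1)}{2\,(1-(\rho-1)s)}\right]\ } \tag{15}
$$
where the right side is read as zero when $(\rho-1)s\ge1$.

For each $x$, this condition holds exactly on an interval $\rho>\rho_c(x)$. To see this, note that $s>0$ forces $qx^2<1$, by the middle expression in Eq. (12). The fraction subtracted there then increases with $p$ and $q$, both of which decrease with $\rho$. So $s$ increases with $\rho$ once it is positive. The left side of Eq. (15) then increases and the right side does not. Finally, Eq. (15) fails for $s\le0$, which includes $\rho=1$. It holds for large $\rho$, where $s\to1/(1+\sqrt2x)$.

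**Theorem 2.** *Fix the composition $x$.*

*(a) Let $\rho>\rho_c(x)$ and $d>0$. For all sufficiently small $\varepsilon+\delta$ there is a filling with $|\beta_0-\beta_H|<d$ at which Eq. (1) has a nonnegative, nonconstant periodic solution with $|n_L-N/2|<d$.*

*(b) Let $\rho<\rho_c(x)$, and let $\beta_0$ range over a compact interval of $(0,\infty)$. There is $d>0$ such that, for all sufficiently small $\varepsilon+\delta$, no nonnegative, nonconstant periodic solution stays within distance $d$ of the symmetric Maxwellian state.*

*Proof.* (a) At $\beta_H$ the eigenvalues of $\mathsf J$ are imaginary and nonzero. For small $d'<d$, the point $N/2$ is a stable focus of $\mathcal V$ at $\beta_H-d'$ and an unstable focus at $\beta_H+d'$.

Start on a fixed ray from $N/2$, at a small fixed distance, and follow the orbit for one turn. The radial displacement is continuous in $\beta_0$ on this interval. It is negative at the lower end and positive at the upper end. By Theorem 1(b), the same holds for $\mathcal V^{\varepsilon,\delta}$. The displacement therefore vanishes at some filling, and $f^*$ maps the resulting cycle to a periodic solution of Eq. (1).

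(b) We claim that $\operatorname{tr}\mathsf J=0$ implies $\det\mathsf J<0$. For $s>0$ this follows from the derivation of Eq. (15). For $s\le0$ we have $\mathsf J_{12}\mathsf J_{21}\ge0$, so at zero trace $\det\mathsf J=-\mathsf J_{22}^2-\mathsf J_{12}\mathsf J_{21}\le0$. Equality would require $s=0$ and $\mathsf J_{22}=0$, which are incompatible.

At each filling, then, either $N/2$ is a hyperbolic saddle or the divergence of $\mathcal V$ is nonzero there. In the first case the quadratic form excludes nearby cycles. In the second, the divergence of $\mathcal V^{\varepsilon,\delta}$ has a fixed sign almost everywhere nearby, and Bendixson's criterion excludes them. Both arguments apply to nearby fillings as well, so compactness gives a uniform $d$. Theorem 1(c) transfers the conclusion to Eq. (1). ∎

### B. Attracting oscillations of finite amplitude

**Theorem 3.** *Assume*
$$
qx(3+2\rho x)\le\rho-2p,\qquad s>\frac1{e^\gamma-\rho}. \tag{16}
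$$
*These conditions hold for all $\rho\ge3$ and $\frac1{10}\le x\le\frac25$. They also hold for any $x>0$ once $\rho$ is large enough. They imply $\beta_H<3/2$.*

*Fix a filling with $\beta_H<\beta_0\le3/2$, and fix $d>0$. There is $b>0$ such that, for all sufficiently small $\varepsilon+\delta$, every solution as in Theorem 1(c) with $|n_L(0)-N/2|\ge d$ converges in $X$ to the orbit of a nonconstant periodic solution of Eq. (1).*

*Each such periodic solution, of period $P$, satisfies $f_L(t+P/2)=f_R(t)$. Its populations stay away from $N/2$, uniformly in $\varepsilon$ and $\delta$. As $\varepsilon,\delta\to0$, its orbit and its rescaled period $\varepsilon\delta P$ converge, along subsequences, to those of a cycle of $\mathcal V$.*

*Proof.* The second condition in Eq. (16) says that $\operatorname{tr}\mathsf J>0$ at $B=1$, so $B_H<1$. For $B_H<B\le1$, Eq. (13) gives a positive trace and a positive determinant. Thus $N/2$ is a source.

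We next show that $N/2$ is the only equilibrium of $\mathcal V$. At an equilibrium put $2\psi=\beta(n_L)-\beta(n_R)$. The equation $F(n_L)=F(n_R)$ gives
$$
n_{L\mu}=\tfrac12N_\mu(1+t_\mu),\qquad n_{R\mu}=\tfrac12N_\mu(1-t_\mu),\qquad t_\mu=\tanh(m_\mu\psi).
$$
Suppose $\psi>0$. Since $t_1\le t_2<1$, the compositions of the two compartments satisfy $x_R\le x\le x_L\le2x$.

By Eq. (12), $\Lambda$ first decreases and then increases, and it is still decreasing at $x$. On clearing denominators, the first condition in Eq. (16) is exactly $\Lambda(2x)\le\Lambda(x)$. Hence $\Lambda(x_L)\le\Lambda(x)\le\Lambda(x_R)$, and
$$
2\psi\le\beta_0\big[(1+t_1)^{2/3}-(1-t_1)^{2/3}\big]<\tfrac43\beta_0\operatorname{artanh}t_1\le2\psi .
$$
The strict inequality follows by differentiation. Indeed, $u^{1/3}\le(u+2)/3$ gives
$$
(1+t)^{-1/3}+(1-t)^{-1/3}<\frac2{1-t^2}\qquad(0<t<1).
$$
This contradiction, together with symmetry, forces $\psi=0$.

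Consequently $\mathcal V^{\varepsilon,\delta}$ also has $N/2$ as its only equilibrium in the invariant rectangle, and repels from it in a fixed neighborhood. By the Poincaré–Bendixson theorem, every other orbit converges to a cycle or is itself a cycle. For small $b$, the solution $\tilde f$ of Theorem 1(c) does not start at $N/2$. The convergence of $f$ follows.

Every cycle surrounds $N/2$. Its reflection through $N/2$ is a cycle that surrounds the same point and encloses the same area. The two must intersect, and so they coincide. This gives the half-period symmetry.

Now take a sequence of cycles with $\varepsilon,\delta\to0$. A subsequence converges to a compact invariant set of $\mathcal V$ without equilibria, and this set contains a cycle. Choose a short transversal to that cycle. The approximating orbits cross it, follow the limiting cycle for one turn, and cross it again. A planar cycle meets a transversal in only one point, so they close after this turn. Hence both the orbits and the rescaled periods converge.

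It remains to check the stated parameter range.

- The left side of the first condition in Eq. (16) increases with $x$. At $x=2/5$ the condition reads $1.2\rho^{-1/2}+0.32\rho^{1/2}\le\rho-2p$. At $\rho=3$ the left side is below $1.25$ and the right side is above $1.36$. For larger $\rho$ the right side grows faster.
- For $\rho\ge3$ we have $1/(e^\gamma-\rho)\le1/(e^3-3)<0.06$. At $\rho=3$, Eq. (12) gives $s>0.081$ at $x=1/10$ and $s>0.065$ at $x=2/5$. For any $s_0>0$, clearing denominators in $s>s_0$ gives a function concave in $x>0$. Hence $s>0.06$ on the whole interval, and $s$ increases with $\rho$.
- For fixed $x$ and large $\rho$, the left side of the first condition is $O(\sqrt\rho)$, while $s$ has a positive limit. ∎

### C. The stationary regimes

**Theorem 4.** *Fix the parameters as below, then take $\zeta$ small, and then $\varepsilon+\delta$ small.*

*(a) If $\rho^3<2\rho+2$, which holds for $\rho\le1.76$, then at any composition and filling every solution in Theorem 1(c) converges to a steady state.*

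*(b) For any $\rho$ and $x$, at small filling all these solutions converge to the symmetric steady state.*

*(c) For any $\rho$ and $x$, at large filling there is an asymptotically stable asymmetric steady state, for perturbations that preserve the totals.*

*Proof.* (a) The hypothesis is equivalent to $\rho<2p$. Then $s<0$ at every composition, so each component of $\mathcal V$ strictly increases with the other population. This property passes to $\mathcal V^{\varepsilon,\delta}$.

We apply the standard argument for planar cooperative systems [18]. Taking a weak limit of difference quotients, $\dot n_L$ solves a linear system with bounded coefficients and nonnegative off-diagonal entries. If its two components ever have the same sign, or one vanishes, they keep a common weak sign thereafter. Otherwise neither changes sign. In both cases the populations are eventually monotone, and therefore converge.

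(b) By homogeneity, $|n_a|\,|\nabla\beta|\le C\beta\le C|n_a|^{2/3}$. The Jacobian of $\mathcal V$ is thus $-2I+O(|N|^{2/3})$ throughout the rectangle. For small $N$, both $\mathcal V$ and $\mathcal V^{\varepsilon,\delta}$ generate contracting flows.

(c) Equilibria of $\mathcal V$ are the fixed points of
$$
n_{R\mu}\mapsto e^{m_\mu\beta(n_R)}F_\mu(N-n_R).
$$
As the filling grows, $F(N)$ and its derivatives tend to zero faster than any power. This map therefore sends the set $0\le n_{R\mu}\le2F_\mu(N)$ into itself. Brouwer's theorem gives a fixed point, whose components are positive and small. There the Jacobian $-\nabla F(n_R)-\nabla F(N-n_R)$ tends to $-I$. The equilibrium is a sink, and it persists.

In each case Theorem 1(c) transfers the conclusion to Eq. (1). ∎

## V. Comparison with earlier findings

The numbers below are direct evaluations of Eqs. (12)–(16).

Reference [1] studies its Gaussian equations at $x=2/7$. At this composition the two sides of Eq. (15) are about $0.088$ and $0.092$ for $\rho=2.5$, and about $0.120$ and $0.074$ for $\rho=2.6$. Thus
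$$
2.5<\rho_c(2/7)<2.6 ,
$$
to be compared with the numerical onset near 3 found there outside our limit. For $\rho=8$ we have $s\simeq0.362$, and Theorem 3 gives an attracting clock throughout $1.11\le\beta_0\le1.5$.

The event-driven simulations of Ref. [1] use $x=1/2$. They show switching for $\rho=8$ but no clean oscillation for $\rho=2$. At this composition Eq. (16) holds for $\rho=8$, whereas $s<0$ for $\rho=2$. This comparison is only qualitative, since the simulations involve gravity, a vibrating base and $r=0.85$.

At fixed $\rho$, Eq. (15) says that $s$ exceeds a positive constant. By the concavity noted in the proof of Theorem 3, the compositions that satisfy it form an interval, possibly empty, bounded away from $0$ and $\infty$. This accounts for the island of oscillations found in Ref. [1].

The mechanism can be read from Eq. (12). A small admixture $x$ of heavy disks raises the injected power by the fraction $\rho x$ and the dissipation by the fraction $2px$. When the first effect is larger, heavy disks help light ones to escape, while light disks hinder heavy ones. These are the signs proposed in Ref. [9] and measured in Ref. [10]. In the present model unequal masses alone do not produce them: one needs $\rho>2p$.

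Collisional transfer of energy from heavy to light disks is essential, as argued in Ref. [1]. A finite departure from equipartition is not. By Theorems 1(a) and 3, the temperature ratio along the clock is $1+O(1-r^2)$, while the amplitude stays bounded away from zero.

## VI. Conclusions

We have proved that the two-compartment Boltzmann equation for a heated hard-disk mixture has self-sustained periodic solutions when inelasticity is weak and exchange is slow. Its symmetric, oscillatory and asymmetric regimes all follow from the kinetic equation, without a Gaussian closure. Equation (15) is the exact condition for oscillations to branch off the symmetric state. Under Eq. (16), oscillations of finite amplitude attract a set of initial data whose size does not shrink with $\varepsilon$ or $\delta$.

The proofs apply to even distributions near the Maxwellian family, and they give no numerical bound on how small $\varepsilon$ and $\delta$ must be. We have not shown that the cycle is unique. Nor have we excluded cycles far from the symmetric state for mass ratios between the bound of Theorem 4(a) and $\rho_c(x)$. The random switching seen in Ref. [1] with ninety disks involves fluctuations that the Boltzmann equation does not describe.
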